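\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\title{A Short Justification of the Whitham Modulation Equations for the Generalized Korteweg-de Vries Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Johnson and Zumbrun: near the origin, the Evans function of a periodic wave of the generalized Korteweg-de Vries equation agrees to leading order with the dispersion relation of the linearized Whitham system. Taking the height of the wave as independent variable transforms the spectral problem exactly into a system $q_x=\mu B(x)q$, with $B$ an explicit matrix of rank one. The linearized Whitham system is the same system with $B$ replaced by its mean, so the theorem follows from the first Picard iterate. The proof uses no Jordan chains, no second order expansions, and neither of the non-degeneracy hypotheses of the original statement.
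\end{abstract}

\section{Introduction}

A basic question about a periodic wave train is whether it survives a slow modulation of its amplitude, mean, and wavelength. We study this question for the generalized Korteweg-de Vries (gKdV) equation
\begin{equation}\label{gkdv}
u_t=u_{xxx}+f(u)_x,
\end{equation}
with $f$ of class $C^2$. The choices $f(u)=u^2$ and $f(u)=\pm u^3$ give the KdV and modified KdV equations, whose complete integrability will play no role.

Whitham's theory \cite{W} answers the question formally, by averaging over the fast oscillations to obtain a first order system for the parameters of the wave. The true spectrum of the linearization is described instead by the zeros of Gardner's periodic Evans function $D(\mu,\kappa)$ \cite{G}, where $\mu$ is the spectral parameter and $\kappa$ the Floquet exponent. Johnson and Zumbrun \cite[Theorem 2]{JZ} showed that the two descriptions agree at low frequency. Under two non-degeneracy hypotheses, they proved that
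\begin{equation}\label{goal}
D(\mu,\kappa)=\Gamma_0\widetilde P(-\mu,\kappa)+\cO(|\mu|^4+\kappa^4),\qquad \Gamma_0\neq0,
\end{equation}
where the homogeneous cubic $\widetilde P$ is the dispersion relation of the linearized Whitham system.

The difficulty in \eqref{goal} is that the monodromy matrix at $\mu=0$ generically has a nontrivial Jordan block, so that first order perturbation theory does not suffice. The proof in \cite{JZ} matches the coefficients of $\widetilde P$ with an expansion of $D$ due to Bronski and Johnson \cite{BrJ}. That expansion is found by building a basis of solutions from variations of the profile and following the translation mode to second order in $\mu$. Serre \cite{S} and Oh and Zumbrun \cite{OZ}, working with viscous conservation laws, organize similar expansions by row and column operations. For Hamiltonian equations this method expresses the answer through the Hessian of the action: see Benzoni-Gavage, Mietka, and Rodrigues \cite{BMR} for $\kappa=0$, and Audiard and Rodrigues \cite{AR} for Schr\"odinger equations. A second approach, taken by Johnson, Zumbrun, and Bronski \cite{JZB} and by Benzoni-Gavage, Noble, and Rodrigues \cite{BNR}, and surveyed in \cite{BHJ}, studies the small eigenvalues of the Bloch operators. It meets a Jordan block as well, and requires dual bases of the generalized kernel and an expansion of the projected operator.

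The purpose of this paper is to remove the Jordan block by an explicit substitution, before anything is expanded. If $v$ solves the spectral problem about the wave $u$, then the Wronskian $h=u_xv_x-u_{xx}v$, regarded as a function of $u$, satisfies
\[
h_{uuu}=-\mu\,h/u_x^3 .
\]
At $\mu=0$ the solutions of this equation are the quadratic polynomials in $u$. They are all periodic, so the monodromy is the identity. Its first order correction is a single integral, which turns out to be the matrix of the Whitham system. The only price is a division by $u_x$. For polynomial $f$ we avoid the zeros of $u_x$ by moving $x$ slightly off the real axis, and the general case follows by Weierstrass approximation.

The ingredients are classical. The Wronskian is the usual device for reduction of order, and using the unknown as independent variable is the idea of Crocco's transformation in boundary layer theory. An equation of the above form is called a cubic string; Lundmark and Szmigielski \cite{LS} obtained one by a Liouville transformation of the Degasperis--Procesi spectral problem. Contour integral formulas for the period, mass, and momentum already appear in \cite{JZ}. What we believe to be new is the reduction of the gKdV stability problem to this form, and the resulting proof of \eqref{goal}.

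The paper is arranged as follows. Section \ref{s:waves} fixes notation for the periodic waves. Section \ref{s:evans} contains the substitution and the expansion of the Evans function. In Section \ref{s:whitham} we recognize the leading term as the Whitham dispersion relation and draw the consequences for stability. We end with a brief discussion.

\section{Periodic Waves of the gKdV}\label{s:waves}

Fix an antiderivative $F$ of $f$. The profile of a traveling wave $u(x+ct)$ of \eqref{gkdv} satisfies
\begin{equation}\label{profile}
u_{xx}=a+cu-f(u),\qquad u_x^2=R(u):=2\Big(au+E+\frac c2u^2-F(u)\Big)
\end{equation}
for some constants $a$ and $E$. As in \cite{JZ}, we consider a profile oscillating between two simple zeros $u_-<u_+$ of $R$, with $R>0$ between them, and we normalize it by $u(0)=u_-$. It is then even and periodic. We write $T$ for its period and
\[
M=\int_0^Tu\,dx,\qquad P=\int_0^Tu^2\,dx
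\]
for its mass and momentum. We need $f$ to be $C^2$ only on a compact interval $J$ containing $[u_-,u_+]$ in its interior.

Notice that $u_-$ is a simple zero of $R$, and that $T$ is a simple zero of $u_x$ because $u_{xx}(T)=R'(u_-)/2\ne0$. By the implicit function theorem and the differentiable dependence of solutions of ODE on parameters, the wave therefore persists under small changes of $(a,E,c,F)\in\RM^3\times C^3(J)$, and $u$, $u_x$, $T$, $M$, $P$ are $C^1$ functions of these data. In particular, the Jacobian matrix
\begin{equation}\label{N}
N:=\frac{\partial(-M,\,P/2,\,T)}{\partial(a,E,c)}
\end{equation}
is well defined and depends continuously on $F\in C^3(J)$. We will express both sides of \eqref{goal} in terms of $N$.

\section{Calculation of the Evans Function}\label{s:evans}

Linearizing \eqref{gkdv} about $u$ in the moving frame and seeking solutions $e^{-\mu t}v(x)$ leads to the spectral problem
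\begin{equation}\label{spec}
\partial_x\cL v=\mu v,\qquad \cL=-\partial_x^2-f'(u)+c.
\end{equation}
The shift $v\mapsto v(\cdot+T)$ acts on the three dimensional space of solutions of \eqref{spec}. Its matrix in the coordinates $(v,v_x,v_{xx})(0)$ is the monodromy matrix $\MM(\mu)$, and the periodic Evans function is the entire function
\[
D(\mu,\kappa)=\det\big(\MM(\mu)-e^{i\kappa}I\big).
\]
We find its leading part in four steps. In the first three, $f$ is a polynomial.

\medskip\noindent
{\bf Step 1: the substitution.}
By the existence theorem for holomorphic ODE, the profile extends to a holomorphic $T$-periodic function on a strip about the real axis. The solutions of the linear equation \eqref{spec} extend to the same strip. The zeros of $u_x$ are isolated, so the strip contains a horizontal line $\ell=x_0+\RM$ on which $u_x\neq0$. We work on $\ell$, and let a subscript $u$ denote the derivative $u_x^{-1}\partial_x$.

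Given a solution $v$ of \eqref{spec}, set
\[
h=u_xv_x-u_{xx}v=u_x^2\,(v/u_x)_x.
\]
Since $u_{xxx}=(c-f'(u))u_x$, we have $h_x=u_xv_{xx}-u_{xxx}v=-u_x\cL v$. Hence, successively,
\begin{equation}\label{string}
h_u=-\cL v,\qquad h_{uu}=-\mu\,\frac{v}{u_x},\qquad h_{uuu}=-\mu\,\frac{h}{u_x^3}.
\end{equation}
We take as unknowns the coefficients of the quadratic Taylor polynomial of $h$ in the variable $u$, namely
\[
q=\begin{pmatrix}h_u-uh_{uu}\\ h-uh_u+\frac12u^2h_{uu}\\ h_{uu}\end{pmatrix},
\quad\text{so that}\quad
h=\big(u,\,1,\,\tfrac12u^2\big)\,q,\quad
q_u=\begin{pmatrix}-u\\ \frac12u^2\\ 1\end{pmatrix}h_{uuu}.
\]
The last equation in \eqref{string} becomes
\begin{equation}\label{exact}
q_x=\mu B(x)q,\qquad
B=-\frac{1}{u_x^2}\begin{pmatrix}-u\\ \frac12u^2\\ 1\end{pmatrix}\big(u,\,1,\,\tfrac12u^2\big).
\end{equation}

For $\mu\ne0$ the linear map $v\mapsto q$ is injective, since $v=-u_xq_3/\mu$ on $\ell$. It is thus an isomorphism between the three dimensional solution spaces of \eqref{spec} and \eqref{exact}, and it commutes with the shift by $T$. Consequently $\MM(\mu)$ is similar to the monodromy matrix $\Psi(\mu)$ of \eqref{exact} from $x_0$ to $x_0+T$, and
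\begin{equation}\label{same}
D(\mu,\kappa)=\det\big(\Psi(\mu)-e^{i\kappa}I\big).
\end{equation}
By continuity, \eqref{same} holds at $\mu=0$ too.

\medskip\noindent
{\bf Step 2: the integral of $B$.}
By periodicity and Cauchy's theorem, the integrals giving $M$, $P$, and $T=\int_0^Tdx$ may be taken over $[x_0,x_0+T]$. The profile maps this segment onto a closed curve $\gamma$ on which $R\neq0$. With the branch $\sqrt R=u_x$ along $\gamma$, we get
\begin{equation}\label{loop}
\begin{pmatrix}-M\\ P/2\\ T\end{pmatrix}
=\oint_\gamma\begin{pmatrix}-u\\ \frac12u^2\\ 1\end{pmatrix}\frac{du}{\sqrt{R(u)}}.
\end{equation}
The extended profile depends continuously on $(a,E,c)$, so nearby parameters give the same formula with a nearby curve and a nearby branch. By Cauchy's theorem, that curve can be moved back to $\gamma$. We may therefore differentiate \eqref{loop} with $\gamma$ held fixed. Since
\[
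\nabla_{a,E,c}\,R^{-1/2}=-\big(u,\,1,\,\tfrac12u^2\big)R^{-3/2}
\qquad\text{and}\qquad R^{-3/2}\,du=\frac{dx}{u_x^2},
\]
the result is
\begin{equation}\label{mean}
N=\int_{x_0}^{x_0+T}B(x)\,dx.
\end{equation}

\medskip\noindent
{\bf Step 3: the first Picard iterate.}
The matrix $B$ is bounded on $\ell$ and does not depend on $\mu$. Thus \eqref{exact} and \eqref{mean} give $\Psi(\mu)=I+\mu N+\cO(|\mu|^2)$, and so
\[
\Psi(\mu)-e^{i\kappa}I=\mu N-i\kappa I+\cO(|\mu|^2+|\kappa|^2).
\]
Taking the determinant of this $3\times3$ matrix, we conclude from \eqref{same} that the Taylor polynomial of $D$ of degree three at the origin is $\det(\mu N-i\kappa I)$.

\medskip\noindent
{\bf Step 4: general nonlinearities.}
Now let $f\in C^2(J)$. Choose polynomials $F_n\to F$ in $C^3(J)$ and keep $(a,E,c)$ fixed. By Section \ref{s:waves}, the corresponding waves satisfy $T_n\to T$ and $N_n\to N$, and the coefficients $f_n'(u_n)$ and $f_n''(u_n)\partial_xu_n$ of \eqref{spec} converge uniformly on bounded real intervals. Hence $D_n\to D$ locally uniformly on $\CM^2$. The Taylor coefficients of these entire functions then converge, so the conclusion of Step 3 passes to the limit.

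\medskip
We have established the following result.

\begin{thm}\label{t:evans}
For every $C^2$ nonlinearity $f$ and every periodic wave as in Section \ref{s:waves},
\[
D(\mu,\kappa)=\det(\mu N-i\kappa I)+\cO(|\mu|^4+\kappa^4)
\]
as $(\mu,\kappa)\to(0,0)$ in $\CM\times\RM$.
\end{thm}

\section{The Slow Modulation System}\label{s:whitham}

We first recall the Whitham system in the form given in \cite{JZ}. Let the wave under study have parameters $(a_0,E_0,c_0)$. In the frame moving with it, solutions of \eqref{gkdv} obey the conservation laws
\begin{align*}
u_t&=\big(u_{xx}+f(u)-c_0u\big)_x,\\
(u^2)_t&=\big(2uu_{xx}-u_x^2+2uf(u)-2F(u)-c_0u^2\big)_x.
\end{align*}
A nearby wave with parameters $(a,E,c)$ has speed $s=c_0-c$ in this frame and wave number $\omega=1/T$. By \eqref{profile}, the two fluxes on such a wave equal $a-su$ and $-su^2-2E$. Averaging over a period and adjoining the conservation of waves, $\omega_t+(s\omega)_x=0$, one obtains the Whitham system
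\begin{equation}\label{whitham}
\partial_tU-\partial_xG=0,\qquad
U=\begin{pmatrix}M\omega\\ P\omega\\ \omega\end{pmatrix},\quad
G=\begin{pmatrix}a-sM\omega\\ -sP\omega-2E\\ -s\omega\end{pmatrix}.
\end{equation}
The averaging is formal, and serves only to motivate the definition \eqref{whitham}. Let $U'$ and $G'$ be the Jacobian matrices with respect to $(a,E,s)$ at $(a_0,E_0,0)$. The linearized dispersion relation of \cite{JZ} is
\[
\widetilde P(\mu,\kappa)=\det\Big(\mu U'-\frac{i\kappa}{T}G'\Big).
\]

To compare this with Theorem \ref{t:evans}, write the rows $r_1,r_2,r_3$ of $-\mu U'-i\kappa\omega G'$ as differentials. Using $s=0$, $ds=-dc$, and $d\omega=-\omega^2dT$, we find
\begin{align*}
r_1-Mr_3&=\omega\,\big(-\mu\,dM-i\kappa\,da\big),\\
r_2-Pr_3&=-2\omega\,\big(\tfrac12\mu\,dP-i\kappa\,dE\big),\\
r_3&=\omega^2\big(\mu\,dT-i\kappa\,dc\big).
\end{align*}
In the coordinates $(a,E,c)$, the three expressions in parentheses are the rows of $\mu N-i\kappa I$. Passing from $c$ back to $s$ changes the sign of the determinant, and so
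\[
\widetilde P(-\mu,\kappa)=2\omega^4\det(\mu N-i\kappa I).
\]
Together with Theorem \ref{t:evans}, this proves the main theorem.

\begin{thm}\label{t:main}
For every $C^2$ nonlinearity $f$ and every periodic wave as in Section \ref{s:waves},
\[
D(\mu,\kappa)=\frac{T^4}{2}\,\widetilde P(-\mu,\kappa)+\cO(|\mu|^4+\kappa^4)
\]
as $(\mu,\kappa)\to(0,0)$ in $\CM\times\RM$.
\end{thm}

This is \cite[Theorem 2]{JZ}, with $\Gamma_0=T^4/2$. That statement also assumes that $\partial(T,M,P)/\partial(a,E,c)$ is invertible and that the parametrization of the waves by $(a,E,s)$ is nonsingular. We have used neither assumption.

For completeness we deduce the stability criterion of \cite{JZ}, in the standard way. By Floquet theory \cite{G}, the $L^2(\RM)$ spectrum of $\partial_x\cL$ consists of those $\mu$ for which $D(\mu,\kappa)=0$ for some real $\kappa$. The matrix $G'$ is triangular with diagonal $(1,-2,-\omega)$, so we may define $A=(G')^{-1}U'$.

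\begin{corr}
If $A$ has a non-real eigenvalue, then $\partial_x\cL$ has spectrum off the imaginary axis arbitrarily close to the origin, and the wave is spectrally unstable. If the eigenvalues of $A$ are real, distinct, and nonzero, then the spectrum near the origin lies on the imaginary axis.
\end{corr}

\begin{proof}
By Theorem \ref{t:main}, $\kappa^{-3}D(\kappa z,\kappa)\to-\det(zTA+iI)$ as $\kappa\to0$, locally uniformly in $z\in\CM$. The limit does not vanish at $z=0$. By Hurwitz's theorem, each nonzero eigenvalue $\nu$ of $A$ therefore gives a zero
\begin{equation}\label{branch}
\mu=-\frac{i\kappa}{T\nu}+o(\kappa)
\end{equation}
of $D(\cdot,\kappa)$. This proves the first claim.

In the second case $D(\cdot,0)$ has a zero of order exactly three at the origin. For small real $\kappa\neq0$, the three zeros \eqref{branch} are then the only ones in a fixed small disc. Since $u$ is even, the symmetry $v(x)\mapsto\overline{v(-x)}$ shows that $\mu\mapsto-\bar\mu$ permutes these zeros. Their leading terms are distinct and imaginary, so each zero is fixed by this map, and hence is imaginary. Finally, $D(0,\kappa)=(1-e^{i\kappa})^3$ by \eqref{same} and Step 4, so values of $\kappa$ away from $2\pi\mathbb{Z}$ contribute no spectrum near the origin.
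\end{proof}

\section{Discussion and open questions}

The substitution of Section \ref{s:evans} also explains why the theorem holds. The Wronskian $h$ is the first order change that the perturbation $v$ produces in $u_x^2/2$, measured at fixed height $u$ rather than at fixed position $x$. For a neighboring traveling wave, \eqref{profile} shows that this change is $u\,\delta a+\delta E+\frac12u^2\delta c$. Thus $q(x)$ is the local value of the modulation $(\delta a,\delta E,\delta c)$, and \eqref{exact} is an exact equation for it. On the other hand, the row operations of Section \ref{s:whitham} put the linearized Whitham system in the form $Nq_t+Tq_x=0$. For time dependence $e^{-\mu t}$ this reads
\[
q_x=\mu\,\frac NT\,q,
\]
which by \eqref{mean} is \eqref{exact} with $B$ replaced by its mean. The Jordan block of $\MM(0)$ is never seen because the map $v\mapsto q$ annihilates the translation mode $u_x$ at $\mu=0$. This degeneration is harmless, since the Evans function depends only on the characteristic polynomial of the monodromy.

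For polynomial $f$, the higher Picard iterates of \eqref{exact} express every Taylor coefficient of $D$ through iterated integrals of $B$. It would be interesting to compare these with the dispersive corrections to the Whitham system, and to find a similar exact reduction for the Euler--Korteweg systems of \cite{BNR}. Our argument depends on the reduction of the profile equation to quadrature, so it does not replace the Bloch wave methods of \cite{BHJ} for equations with nonlocal dispersion.

\end{document}
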